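\documentclass[12pt, a4paper]{amsart}

\usepackage{amssymb, amsmath}
\usepackage[inline]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=teal]{hyperref}
\usepackage[left=3cm, right=3cm, top=2.8cm, bottom=2.8cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{nota}[lem]{Notation}
\newtheorem{para}[lem]{}
\numberwithin{equation}{lem}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
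\newcommand{\fq}{\mathfrak{q}}
\newcommand{\tF}{{\widetilde{F}}}
\newcommand{\ux}{{\underline{x}}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Fitt}{\operatorname{Fitt}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\Nis}{{\operatorname{Nis}}}
\newcommand{\red}{{\operatorname{red}}}

\title[Higher local symbols and the modulus]{Higher local symbols and the modulus:\\ a short proof for arbitrary divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
R\"ulling and Saito characterized the modulus of a section of a reciprocity sheaf by the vanishing of higher local symbols.
They assume that the divisor has simple normal crossing support, and that it is reduced or has a normal crossing compactification.
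We give a short proof, which works for every effective Cartier divisor on a smooth scheme over a perfect field.
Zariski-Nagata purity for the modulus is not used. It follows as a corollary, in the same generality.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

In this note we give a new proof of the main theorem of \cite{RS-HLS}.
It consists of an explicit computation on a relative curve, a short cohomological argument,
and a linkage argument with complete intersection curves. None of these steps requires normal crossings.

\begin{para}
Let $k$ be a perfect field and $F$ a reciprocity sheaf in the sense of Kahn, Saito, and Yamazaki \cite{KSY2}.
For a modulus pair $(X,D)$, the subgroup $\tF(X,D)\subset F(X\setminus D)$ consists of the sections whose ramification is bounded by $D$.
Its definition involves all curves mapping to a compactification of $X$, over all function fields $K/k$.
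To obtain a local description, R\"ulling and Saito attach to each maximal chain $\ux=(x_0,\ldots,x_d)$ on $X_K$ a higher local symbol
\[(-,-)_{\ux}: F(K^h_{\ux})\otimes_\Z K^M_d(K^h_{\ux})\to F(K).\]
Here $K^h_\ux$ is the total fraction ring of the henselization of $X_K$ along $\ux$.
We recall the definition, and that of the relative Milnor $K$-sheaf $V_{d,X|D}$, in section \ref{sec:prelim}.
\end{para}

\begin{thm}\label{thm:main}
Let $(X,D)$ be a modulus pair of pure dimension $d\ge 1$ and let $a\in F(X\setminus D)$.
Let $W\subset |D|$ be a set of closed points meeting every irreducible component of $|D|$. Consider the following conditions.
\begin{enumerate}[label=(\roman*)]
\item\label{main1} $a\in\tF(X,D)$.
\item\label{main2} For every function field $K/k$ and every maximal chain $\ux$ on $X_K$,
\[(a,\beta)_\ux=0\quad\text{for all }\beta\in (V_{d,X_K|D_K})^h_{(x_0,\ldots,x_{d-1})}.\]
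\item\label{main3} For every function field $K/k$ and every maximal chain $\ux$ on $X_K$ with $x_0\in W_K$ and $x_{d-1}\in D_K$,
\[(a,\{u,b_2,\ldots,b_d\})_\ux=0\quad\text{for all } u,b_i\in\sO_{X_K,x_{d-1}}^\times\text{ with } u\equiv 1 \bmod I_D.\]
\end{enumerate}
Then $\ref{main1}\Rightarrow\ref{main2}\Rightarrow\ref{main3}$. If $X$ is smooth, the three conditions are equivalent.
\end{thm}

\begin{para}
This contains \cite[Theorems 1.3 and 6.1, Proposition 7.3(2)]{RS-HLS}.
There $\ref{main3}\Rightarrow\ref{main1}$ is proved when $|D|$ has simple normal crossings and one of two further conditions holds:
$D$ is reduced, or $X$ has a smooth projective compactification in which the complement of $X\setminus D$ has simple normal crossings.
Theorem 1.3 of {\em loc. cit.} uses chains on an open neighborhood $V$ of the generic points of $D$, and the group $K^M_d(\sO_{X_K},I_{D_K})_{x_{d-1}}$.
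To recover it, choose $W\subset V$. That group contains the symbols in \ref{main3} and maps into the group in \ref{main2}, see \ref{para:symbol}.

The proof in \cite{RS-HLS} rests on the reciprocity pairing and the purity theorem of \cite[Proposition 6.7, Theorem 6.8]{RS-ZNP}.
The latter depends on the cycle map of \cite{RS-Cyc}, and hence on the structure of relative Milnor $K$-sheaves along a normal crossing divisor.
The reduced case needs a second proof, which uses \cite[Corollary 2.5]{Saito-log}, a norm formula for the symbols, and a diagonal argument.
We use none of these results, nor the properties (HS1)--(HS5) of \cite{RS-HLS}.
From \cite{RS-ZNP} we take only the trace map through which the symbols are defined, with its formal properties.
The facts we quote about reciprocity sheaves and symbols are listed in section \ref{sec:prelim}.
\end{para}

\begin{para}
The proof has three parts.

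In section \ref{sec:reg} we show that the product $a\cdot\{u,b_2,\ldots,b_d\}$ has no pole along $D$, which gives $\ref{main1}\Rightarrow\ref{main2}$.
This takes the place of the continuity theorem of \cite[\S3]{RS-ZNP}.
The idea of comparing two congruent points is due to Abbes and T. Saito. It is applied to reciprocity sheaves in \cite{RS-ZNP} and \cite{RS-AS}.
We put the two points on one explicit relative curve and move their difference off the divisor, by the method of Suslin and Voevodsky \cite{SV}, cf. \cite{KSY1}.

In section \ref{sec:emb} we deduce from \ref{main3} the reciprocity law on curves {\em embedded} in the smooth locus of a normal compactification,
for functions congruent to $1$ on the curve itself.
The use of Lichtenbaum's vanishing theorem to pass from $W$ to all closed points is taken from \cite[\S6]{RS-HLS}.

In section \ref{sec:link} we pass from embedded curves to all curves.
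Relations on embedded curves go back to Levine and Weibel \cite{LW}.
For cycles with modulus they were studied by Binda and Krishna \cite{BK1}, \cite{BK2},
from whom we take the device of embedding a curve in a product with projective space.
The main point here is that a singular compactification enlarges the modulus by at most its Jacobian ideal.
This loss is supported on the boundary, where $\tF(X,D)$ allows any multiplicity. For this reason no resolution of singularities is needed.
\end{para}

\begin{nota}
Throughout, $k$ is a perfect field, $F$ is a reciprocity sheaf, and $k$-schemes of finite type are separated.
A function field is a finitely generated extension $K/k$, and $X_K=X\otimes_k K$.
We write $I_Z$ for the ideal sheaf of a closed subscheme $Z$, and use the same letter for a section or an ideal and its pullbacks.
For $a\in F(U)$ and a zero-cycle $\zeta$ on $U_K$, we set $a(\zeta)=\zeta^*a\in F(K)$.
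Cohomology is Zariski cohomology unless indicated otherwise.
\end{nota}

\section{Preliminaries on reciprocity sheaves and symbols}\label{sec:prelim}

In this section we recall the definitions and state the results we quote.

\begin{para}\label{para:RSC}
A {\em modulus pair} $(X,D)$ is a $k$-scheme $X$ of finite type with an effective Cartier divisor $D$ such that $U=X\setminus D$ is smooth.
A reciprocity sheaf is a Nisnevich sheaf with transfers each of whose sections has a proper modulus pair as a modulus; \ref{F2} below may serve as a description of this notion.
We have $a\in\tF(X,D)$ if and only if $a$ has a modulus $(Y,\ol D+B)$, with $\ol D$ and $B$ effective Cartier divisors, $Y\setminus B=X$, and $\ol D_{|X}=D$.
Both $F$ and $\tF$ extend to essentially smooth schemes by colimits.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} For $S$ smooth and connected, $F(S)\to F(k(S))$ is injective \cite[Theorem 3.1]{Saito-purity}.
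In particular $F(K)\to F(K(t))$ is injective.
\item\label{F2} A proper modulus pair $(Y,E)$ is a modulus for $a\in F(Y\setminus E)$ if and only if
\[a(\phi_*\div f)=0\]
for every function field $K$, every regular integral projective curve $C$ over $K$, every $K$-morphism $\phi:C\to Y_K$ with image not contained in $E_K$,
and every $f\in K(C)^\times$ with $f\equiv 1$ mod $\phi^*E$. This is \cite[Theorem 3.2.1]{KSY2} combined with \ref{F1}.
\item\label{F3} The group $\tF(X,D)$ is contravariant in $X$, and $X'\mapsto \tF(X',D_{|X'})$ is a Zariski sheaf on $X$, see \cite[2.2]{RS-ZNP}.
\end{enumerate}
If $(Y,E)$ is any proper modulus pair and $a\in F(Y\setminus E)$, then $(Y,NE)$ is a modulus for $a$ for $N\gg0$.
This follows from \ref{F2}, by comparing $E$ with a given modulus on a compactification dominating both.

The twists $F\la d\ra$ are the reciprocity sheaves defined inductively by $F\la0\ra=F$ and
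$F\la d+1\ra=h_{0,\Nis}(\widetilde{F\la d\ra}\otimes\widetilde{\G}_m)$, see \cite{RSY}, \cite[2.3]{RS-ZNP}.
They come with products $F\otimes K^M_d\to F\la d\ra$.
By this definition, the exterior product of sections of $F\la d\ra$ and $\G_m$ with moduli $(Y,E)$ and $(Y',E')$ has modulus $(Y\times Y',E\times Y'+Y\times E')$.
Restricting to the diagonal and iterating, we get:
\begin{enumerate}[label=(F\arabic*),resume]
\item\label{F4} If $T$ is smooth, $a\in\tF(T,H)$, and $b_1,\ldots,b_d\in\sO(T)^\times$, then $a\cdot\{b_1,\ldots,b_d\}$ lies in $\widetilde{F\la d\ra}(T,H)$.
\end{enumerate}
\end{para}

\begin{para}\label{para:chain}
Let $Y$ be of finite type over a field and of pure dimension $d$.
A {\em maximal chain} is a sequence $\ux=(x_0,\ldots,x_d)$ with $\dim\ol{\{x_i\}}=i$ and $x_{i}\in\ol{\{x_{i+1}\}}$.
We say that $\ux$ {\em starts at} $x_0$ and {\em runs along} $x_{d-1}$, and we set $\ux'=(x_0,\ldots,x_{d-1})$.
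For a Nisnevich sheaf $\sM$, the stalk $\sM^h_\ux$ is obtained by henselizing successively at $x_0,\ldots,x_d$.
Composing the boundary maps of the localization sequences gives
\[c_\ux:\sM^h_\ux\to H^d_{x_0}(Y_\Nis,\sM)\to H^d(Y_\Nis,\sM),\]
see \cite[(1.6)]{KS}. This map kills the image of $\sM^h_{\ux'}$, since the first boundary map does.
For a Zariski sheaf the same construction gives $c_\ux:\sM_{x_d}\to H^d(Y,\sM)$, compatibly with the change of topology.
The Zariski version has two formal properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} The images of the $c_\ux$ generate $H^d(Y,\sM)$. Those with $x_0=w$ generate the image of $H^d_w(Y,\sM)$.
\item\label{C2} Let $0\to\sM''\to\sM'\to\sM\to0$ be exact, with $\sM$ supported on a divisor $Z\ni x_{d-1}$, and let $\beta\in\sM'_{x_{d-1}}$.
Then the connecting map $H^{d-1}(Z,\sM)\to H^d(Y,\sM'')$ sends $c_{\ux'}(\beta)$ to $\pm c_\ux(\beta)$.
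\end{enumerate}
Indeed, by Grothendieck vanishing top cohomology is generated by classes supported at closed points,
and $H^d_w$ is a quotient of $H^{d-1}$ of the punctured spectrum at $w$. So \ref{C1} follows by induction, cf. \cite[Lemma 1.6.3]{KS}.
Property \ref{C2} holds because connecting maps commute up to sign.
\end{para}

\begin{para}\label{para:symbol}
Let $K^M_r$ be the Milnor $K$-sheaf of \cite{Kerz}. On regular schemes over a field it has a Gersten resolution \cite[Proposition 10(8)]{Kerz}.
The Nisnevich sheaf $V_{d,X|D}$ is the image of $\Ker(\sO_X^\times\to\sO_D^\times)\otimes K^M_{d-1}\to K^M_d$.
Let $X$ have pure dimension $d$ over a field. The henselian stalk of $V_{d,X|D}$ at a point of codimension one
is generated by the symbols $\{u,b_2,\ldots,b_d\}$ of units with $u\equiv1$ mod $I_D$, and it agrees with the stalk of $K^M_d(\sO_X,I_D)=\Ker(K^M_{d,X}\to K^M_{d,D})$.
For $d=1$ this is the definition. For $d\ge2$ the residue field is infinite, and \cite[Lemma 1.3.1]{KS} and \cite[Proposition 10(5)]{Kerz} apply.

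Let $K$ be a function field, $Y$ an integral projective $K$-scheme of dimension $d$, and $j:U\inj Y$ a regular dense open.
Using the pushforward of \cite{BRS}, a trace map
\[\tr:H^d(Y_\Nis,j_!F\la d\ra)\to F(K)\]
is constructed in \cite[\S4]{RS-ZNP}. It has the following properties.
\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} It is compatible with shrinking $U$, and with projective birational morphisms $Y'\to Y$ which are isomorphisms over $U$ \cite[Lemma 4.7(2),(3)]{RS-ZNP}.
\item\label{T2} Let $a\in F(U)$, let $\zeta$ be a zero-cycle on $U$, and let $[\zeta]\in H^d(Y_\Nis,j_!K^M_d)$ be its class, defined by the Gersten resolution.
Then $\tr(a\cdot[\zeta])=a(\zeta)$ \cite[Lemma 6.6]{RS-ZNP}.
\end{enumerate}
The {\em higher local symbol} of \cite[Definition 5.1]{RS-HLS} is
\[(a,\beta)_\ux=\tr\big(c_\ux(a\cdot\beta)\big).\]
For a chain on an arbitrary $K$-scheme of finite type, one takes for $Y$ a projective compactification of a neighborhood of $x_0$ in $\ol{\{x_d\}}$.
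By \ref{T1} the choices do not matter.
\end{para}

\section{Regularity of products}\label{sec:reg}

In this section we prove the implication $\ref{main1}\Rightarrow\ref{main2}$ of Theorem \ref{thm:main}.

\begin{prop}\label{prop:reg}
Let $(\sO,\fm)$ be the local ring of a smooth $k$-scheme $T$ at a point $\eta$ of codimension one. Let $L$ be its fraction field and $S=\Spec\sO$.
Let $n\ge1$, $a\in\tF(S,n\eta)$, $u\in1+\fm^n$, and $b_2,\ldots,b_d\in\sO^\times$.
Then $a\cdot\{u,b_2,\ldots,b_d\}\in F\la d\ra(L)$ comes from $F\la d\ra(S)$.
\end{prop}

\begin{proof}
Shrink $T$ so that it is affine and connected, the $b_i$ are units on $T$, there is an \'etale map $\tau=(t_1,\ldots,t_e):T\to\A^e$ with $H:=\ol{\{\eta\}}=\div(t_1)$,
and $a\in\tF(T,nH)$. Let $z$ be the coordinate of $\G_m$. By \ref{F4},
\[g:=a\cdot\{z,b_2,\ldots,b_d\}\in\widetilde{F\la d\ra}(T\times\G_m,\,nH\times\G_m).\]
Define
\[\psi=\big(t_1+(z-1)(z-u),\,t_2,\ldots,t_e\big):\G_{m,S}\to\A^e,\qquad \sC=T\times_{\tau,\A^e,\psi}\G_{m,S}.\]
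Then $\sC$ is affine and \'etale over $\G_{m,S}$. Let $\rho:\sC\to T\times\G_m$ be the natural map and set
\[\Delta=\rho^*(nH\times\G_m)=\div\big(t_1+(z-1)(z-u)\big)^n.\]
The canonical map $S\to T$, together with $z=1$ or $z=u$, defines sections $\sigma_1$ and $\sigma_u$ of $\sC\to S$.
Along them $\rho^*g$ pulls back to $0$ and to $a\cdot\{u,b_2,\ldots,b_d\}$, respectively.
Both sections pull $\Delta$ back to $\Spec\sO/\fm^n$, and they agree on this subscheme. Hence
\begin{equation}\label{eq:cong}
\sigma_1(S)\cap\Delta=\sigma_u(S)\cap\Delta\quad\text{as closed subschemes.}
\end{equation}

Let $\ol\sC\supset\sC$ be the normalization of $\P^1_S$ in $\sC$.
The generic point of the closed fiber of $\P^1_S$ is mapped by $\psi$ to the generic point of $\A^e$, and $\tau$ is finite over a neighborhood of that point.
Therefore $\ol\sC\setminus\sC$ has finite closed fiber over $S$. So does $\Delta$, whose closed fiber lies over $z=1$.
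Choose a modulus for $g$ as in \ref{para:RSC}. Its pullback to the regular projective curve $\ol\sC_L$ is a divisor which restricts to $\Delta_L$ on $\sC_L$.
Thickening $\ol\sC\setminus\sC$ sufficiently, we obtain a closed subscheme $M\subset\ol\sC$ with support $|\Delta|\cup(\ol\sC\setminus\sC)$,
such that $M\cap\sC=\Delta$ and $M_L$ contains this divisor.

Let $\Sigma\subset\ol\sC$ be a finite set of closed points which contains the closed fiber of $M$ and meets each component of the closed fiber of $\ol\sC$.
Let $A$ be the semilocal ring at $\Sigma$; note that $M\subset\Spec A$. Let $p,q\in A$ be equations of the Cartier divisors $\sigma_1(S)$ and $\sigma_u(S)$.
By \eqref{eq:cong} they generate the same ideal of $A/I_M$. As $A$ is semilocal, $q\equiv\varepsilon p$ mod $I_M$ for some $\varepsilon\in A^\times$.
Since $p$ is invertible on $M_L$, the function $f=q/\varepsilon p$ is congruent to $1$ modulo $M_L$. Moreover
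\[\div f=\sigma_u(S)-\sigma_1(S)-Z,\]
where the support of $Z$ avoids $\Sigma$. Thus $Z$ has no component in the closed fiber and does not meet $M$.
It is therefore a finite correspondence from $S$ to $\sC\setminus\Delta$.
By \ref{F2}, the element $a\cdot\{u,b_2,\ldots,b_d\}$ is the restriction to $L$ of $Z^*\rho^*g\in F\la d\ra(S)$.
\end{proof}

\begin{cor}\label{cor:van}
In Theorem \ref{thm:main}, condition \ref{main1} implies condition \ref{main2}.
\end{cor}

\begin{proof}
Let $\nu:Y'\to Y$ be the normalization of the compactification used to define $(-,-)_\ux$, and let $j':U\inj Y'$.
On Nisnevich sheaves $\nu_*$ is exact and $j_!=\nu_*j'_!$. So $c_\ux$ is the sum of the corresponding maps for the chains on $Y'$ over $\ux$.
By \ref{T1} and \ref{F3} we may therefore assume that $X$, and hence $X_K$, is normal.

The ring $\sO^h_{X_K,\ux'}$ is now a finite product of henselian discrete valuation rings, each a filtered colimit of rings as in Proposition \ref{prop:reg}.
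Hence $a\cdot\beta$ comes from $F\la d\ra(\sO^h_{X_K,\ux'})$. (If $x_{d-1}\notin D_K$, both factors are already regular.)
Take for $U$ the regular locus of $Y$, which contains $x_{d-1}$. Then $a\cdot\beta$ comes from $(j_!F\la d\ra)^h_{\ux'}$, so $c_\ux(a\cdot\beta)=0$.
\end{proof}

\section{Reciprocity on embedded curves}\label{sec:emb}

In this section $Y$ is an integral normal projective $k$-scheme of dimension $d\ge1$, and $E\neq0$ is an effective Cartier divisor with $U=Y\setminus E$ smooth.
We fix $a\in F(U)$ and an infinite function field $K$.
The scheme $Y_K$ is normal, and all constructions are made on each of its connected components.

\begin{para}\label{para:V}
Let $j:U_K\inj Y_K$ be the inclusion. Multiplication by $a$, followed by the change of topology and the trace, defines
\[\chi:H^d(Y_K,j_!K^M_d)\to F(K),\quad\text{with}\quad \chi(c_\ux(\beta))=(a,\beta)_\ux,\quad \chi([\zeta])=a(\zeta).\]
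For a point $y\in Y_K$ of codimension one, let $V_y(E)$ be the subgroup of $K^M_d$ of the function field
generated by the symbols $\{u,b_2,\ldots,b_d\}$ with $u,b_i\in\sO_{Y_K,y}^\times$ and $u\equiv1$ mod $I_E$.
As in \cite[\S4]{KS}, we define a sheaf by conditions in codimension one:
\[\sV_E(\Omega)=\bigcap_{y\in\Omega^{(1)}}V_y(E),\quad\text{for }\Omega\subset Y_K\text{ open and connected}.\]
Its stalk at $y$ is $V_y(E)$. By the Gersten resolution, its restriction to $U_K$ is $K^M_d$.
We call a maximal chain $\ux$ {\em $E$-null} if $(a,\beta)_\ux=0$ for all $\beta\in V_{x_{d-1}}(E)$.

We need one standard identity. Let $\fm=(t)$ be the maximal ideal of a discrete valuation ring, $n\ge1$, and $v\in1+\fm^{n+1}$.
Then $u=v+(1-v)/t$ lies in $1+\fm^n$ and $1-tu=v(1-t)$. The Steinberg relation gives
\begin{equation}\label{eq:St}
\{v,t\}=\{1-tu,t\}=\{u,1-tu\}.
\end{equation}
Hence any symbol with first entry in $1+\fm^{n+1}$ is a sum of symbols of units with first entry in $1+\fm^n$.
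\end{para}

\begin{lem}\label{lem:factor}
If all chains along the generic points of $E_K$ are $E$-null, then $\chi$ factors through $H^d(Y_K,\sV_E)$.
\end{lem}

\begin{proof}
There is an exact sequence
\[H^{d-1}(E_K,\sV_{E}|_{E_K})\to H^d(Y_K,j_!K^M_d)\to H^d(Y_K,\sV_E)\to0.\]
By \ref{C1} and \ref{C2}, the image of the first map is generated by the classes $c_\ux(\beta)$ with $x_{d-1}\in E_K$ and $\beta\in V_{x_{d-1}}(E)$.
\end{proof}

\begin{lem}\label{lem:prop}
Let $y$ be a generic point of $E_K$ and $w$ a closed point of $Z=\ol{\{y\}}$.
If all chains along $y$ which start at $w$ are $E$-null, then all chains along $y$ are $E$-null.
\end{lem}

\begin{proof}
Choose $N$ such that $(Y,NE)$ is a modulus for $a$. By Corollary \ref{cor:van} and Lemma \ref{lem:factor}, $\chi$ factors through $H^d(Y_K,\sV_{NE})$.

Fix $b=\{b_2,\ldots,b_d\}$ with $b_i\in\sO_{Y_K,y}^\times$.
Let $\fq$ be the ideal of the union of the prime divisors other than $Z$ which occur in $E_K$ or in some $\div b_i$.
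Set $I=I_E\fq^m$ and $I'=I\cdot I_Z^m$, and write $\sU(I)=\Ker(\sO^\times\to(\sO/I)^\times)$.
For $m\gg0$, \eqref{eq:St} shows that $u\mapsto\{u,b\}$ defines a map $\sU(I')\to\sV_{NE}$.
The sheaf $\sM=\sU(I)/\sU(I')$ is supported on $Z$. Consider
\[\lambda:H^{d-1}(Z,\sM)\to H^d(Y_K,\sU(I'))\to H^d(Y_K,\sV_{NE})\xrightarrow{\chi}F(K).\]
By \ref{C2}, for every chain $\ux$ along $y$ and every $u\in\sU(I)_y=1+I_{E,y}$, we have
\[\lambda(c_{\ux'}(u))=\pm(a,\{u,b\})_\ux.\]

Since $I\subset I_Z$, the sheaf $\sM$ is a successive extension of the coherent $\sO_Z$-modules $II_Z^i/II_Z^{i+1}$, for $0\le i<m$.
By Lichtenbaum's theorem \cite{Kleiman}, a coherent sheaf on an irreducible non-proper variety has no cohomology in top degree.
Hence $H^{d-1}(Z\setminus w,\sM)=0$, and $H^{d-1}_w(Z,\sM)$ surjects onto $H^{d-1}(Z,\sM)$.
By \ref{C1} and the hypothesis, $\lambda=0$. As $b$ was arbitrary, the lemma follows.
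\end{proof}

\begin{defn}
An {\em embedded relation} over $K$ is a zero-cycle $\div_\Gamma(f)$ on $U_K$ of the following kind.
The curve $\Gamma\subset Y_K$ is integral, closed, and not contained in $E_K$. The function $f$ lies in $K(\Gamma)^\times$.
At each $x\in\Gamma\cap E_K$, the scheme $Y_K$ is smooth and $f\in1+I_E\sO_{\Gamma,x}$.
\end{defn}

\begin{prop}\label{prop:emb}
If all chains along the generic points of $E_K$ are $E$-null, then $a$ vanishes on every embedded relation over $K$.
\end{prop}

\begin{proof}
Lift $f$ to the semilocal ring of $Y_K$ at $\Gamma\cap E_K$ and the generic point of $\Gamma$.
This gives a smooth open $\Omega\subset Y_K$ containing these points, and a unit $u\equiv1$ mod $I_E$ on $\Omega$ which restricts to $f$.
The set $\Sigma=\Gamma\setminus\Omega$ is finite and contained in $U_K$.
The Gersten resolution provides a class $[\Gamma]\in H^{d-1}_{\Gamma\cap\Omega}(\Omega,K^M_{d-1})$.
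Applying $\{u,-\}:K^M_{d-1}\to\sV_E$ to it, we obtain an element of the first group in the exact sequence
\[H^{d-1}_{\Gamma\cap\Omega}(\Omega,\sV_E)\to H^d_\Sigma(Y_K,\sV_E)\to H^d_\Gamma(Y_K,\sV_E).\]
Its image in $H^d_\Sigma(Y_K,\sV_E)=H^d_\Sigma(U_K,K^M_d)=\bigoplus_{x\in\Sigma}\Z$ can be computed with the Gersten resolution on $U_K$, and equals $\pm\div_\Gamma(f)$.
Hence the class of $\div_\Gamma(f)$ in $H^d(Y_K,\sV_E)$ is zero. Now apply Lemma \ref{lem:factor}.
\end{proof}

\section{A linkage argument}\label{sec:link}

In this section $Y$, $E$, $U$, and $a$ are as in section \ref{sec:emb}.
We assume that $a$ vanishes on all embedded relations, over all infinite function fields.
Let $J=\Fitt_d(\Omega^1_{Y/k})$ be the Jacobian ideal. Its zero set is the singular locus of $Y$.

\begin{prop}\label{prop:link}
Let $B$ be an effective Cartier divisor on $Y$ with $|B|\subset|E|$ and $I_B\subset J$. Then $(Y,E+B)$ is a modulus for $a$.
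\end{prop}

We first treat complete intersections. For $m\ge1$ set
\[P=Y\times\P^m,\qquad E_P=E\times\P^m,\qquad r=\dim P-1=d+m-1,\]
and let $\pi:P\to Y$ be the projection.

\begin{lem}\label{lem:ci}
Assume $d\ge2$. Let $\sL$ and $\sN$ be very ample line bundles on $P$ and let $K$ be a function field.
Let $s_1,\ldots,s_r\in H^0(P_K,\sL)$ and $s,s'\in H^0(P_K,\sN)$, with $s\equiv s'$ mod $I_E$. Assume that
\[Z=V(s_1,\ldots,s_r,s)\quad\text{and}\quad Z'=V(s_1,\ldots,s_r,s')\]
are finite and do not meet $E_P$. Then $a(\pi_*[Z])=a(\pi_*[Z'])$.
\end{lem}

\begin{proof}
The congruence is a linear condition and the other conditions are open.
So the tuples in question are the $K$-points of an open subscheme $S$ of an affine space over $k$.
The two universal subschemes of $S\times U\times\P^m$ are finite over $S$. Being local complete intersections, they are also flat.
Hence $a(\pi_*[Z'])-a(\pi_*[Z])$ is the pullback of an element of $F(S)$. By \ref{F1} it suffices to treat the generic tuple, with $K=k(S)$.

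Now $\Gamma=V(s_1,\ldots,s_r)$ is a generic complete intersection. It is an integral curve which meets $E_P$, and it has the following properties.
\begin{enumerate}[label=(\alph*)]
\item It avoids $Y_{\rm sing}\times\P^m$, which has dimension less than $r$ since $Y$ is normal.
\item The scheme $\Gamma\cap(E_\red\times\P^m)$ is finite and \'etale over $K$, by Bertini's theorem.
\item The map $\pi$ is injective on the geometric points of this scheme.
Indeed, the pairs of distinct points of $E_P$ in a common fiber of $\pi$ form a family of dimension $d-1+2m$.
Each pair imposes $2r$ independent conditions on $(s_1,\ldots,s_r)$, and $2r>d-1+2m$ because $d\ge2$.
\end{enumerate}
By (b) and (c), the finite map $\pi_{|\Gamma}:\Gamma\to Y_K$ becomes a closed immersion after base change to $E_\red$.
By Nakayama's lemma it is a closed immersion over a neighborhood of $E_K$.
At the points of $\Gamma\cap E_P$ the section $s$ does not vanish and $s'/s\equiv1$ mod $I_E$.
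Together with (a), this shows that $\pi_*([Z']-[Z])=\div_{\pi(\Gamma)}(s'/s)$ is an embedded relation.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:link}]
Let $K$, $\phi:C\to Y_K$, and $f\equiv1$ mod $\phi^*(E+B)$ be as in \ref{F2}. We have to show that $a(\phi_*\div f)=0$.
By \ref{F1} we may replace $K$ by $K(t)$, so we assume that $K$ is infinite.
If $d=1$, then either $\phi$ is constant and $\phi_*\div f=0$, or $\phi$ is finite and flat and $\phi_*\div f=\div\Nm(f)$ is an embedded relation.
So let $d\ge2$.

Choose an embedding $C\subset\P^m_K$, and use it together with $\phi$ to embed $C$ in $P_K$.
The inclusions $C\subset Y\times C\subset P_K$ give an exact sequence
\[\sQ_0\to\sQ:=I_C/I_C^2\to\phi^*\Omega^1_{Y/k}\to0,\]
where $\sQ_0$ is the conormal sheaf of $C$ in $\P^m_K$. As $C$ is regular, $\sQ_0$ is locally free of rank $m-1$.
The sheaf $\sQ$ has generic rank $r$, and
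\begin{equation}\label{eq:Fitt}
\Fitt_r(\sQ)\supset\Fitt_{m-1}(\sQ_0)\cdot\Fitt_d(\phi^*\Omega^1_{Y/k})=J\sO_C.
\end{equation}

Let $\sL$ be a very ample line bundle on $P$ such that $I_C\otimes\sL$ is globally generated on $P_K$.
Choose general sections $s_1,\ldots,s_r$ of $I_C\otimes\sL$. Then $\Gamma=V(s_1,\ldots,s_r)$ has pure dimension one and meets $E_P$ in a finite set.
Furthermore, the $s_i$ form a basis of $\sQ/\text{torsion}$ at the generic point of $C$ and at each point of $C\cap E_P$.
In particular $C$ is a component of $\Gamma$ of multiplicity one. Let $R$ be the reduced union of the other components.

The module $I_C/I_\Gamma$ is nonzero at the generic points of $R$, so
\[\Fitt_0(I_C/I_\Gamma)\subset\operatorname{Ann}(I_C/I_\Gamma)\subset I_R.\]
At a point $c\in C\cap E_P$, the restriction of this module to $C$ is $\sQ_c/(s_1,\ldots,s_r)$.
This is isomorphic to the torsion submodule of $\sQ_c$, so its zeroth Fitting ideal is $\Fitt_r(\sQ_c)$.
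Since Fitting ideals commute with base change, \eqref{eq:Fitt} gives $J\sO_{C,c}\subset I_R\sO_{C,c}$. Therefore
\begin{equation}\label{eq:key}
f-1\in I_EI_R\,\sO_{C,c}\quad\text{for all }c\in C\cap E_P.
\end{equation}

Let $\Sigma$ consist of the generic points of $\Gamma$ and the points of $\Gamma\cap E_P$, and let $A$ be the semilocal ring of $P_K$ at $\Sigma$.
By \eqref{eq:key} we can lift $f-1$ to an element $h\in I_EI_RA$.
Clearing denominators, we find a power $\sN$ of $\sL$ and sections $s,s'$ of $\sN$ such that $s$ vanishes at no point of $\Sigma$,
$s'\equiv s$ mod $I_E$ on $P_K$, and $s'/s=1+h$. The function $s'/s$ restricts to $f$ on $C$, and to $1$ on $R$ and on $\Gamma\cap E_P$.
So $Z=\Gamma\cap V(s)$ and $Z'=\Gamma\cap V(s')$ are finite and do not meet $E_P$.
As $\Gamma$ is Cohen-Macaulay outside $E_P$, we get from \cite[Lemma 1.7.2]{Fulton} that
\[[Z']-[Z]=\div_C(f).\]
Lemma \ref{lem:ci} now gives $a(\phi_*\div f)=0$.
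\end{proof}

\section{The symbol criterion for the modulus}\label{sec:main}

In this section we complete the proof of the main theorem and deduce purity.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication $\ref{main1}\Rightarrow\ref{main2}$ is Corollary \ref{cor:van}, and $\ref{main2}\Rightarrow\ref{main3}$ is clear.
Assume that $X$ is smooth and that \ref{main3} holds.

Let $X'\subset X$ be a nonempty connected affine open. Take a projective closure of $X'$, blow up the boundary and the closure of $D_{|X'}$, and normalize.
This gives a normal projective $Y\supset X'$ with effective Cartier divisors $\ol D$ and $B\neq0$, such that $Y\setminus B=X'$ and $\ol D_{|X'}=D_{|X'}$.

Let $K$ be an infinite function field, $y$ a generic point of $D_K$, and $Z$ its closure in $X_K$.
Call a closed point of $Z$ {\em null} if all chains along $y$ which start at it are $D$-null.
Since $Z$ maps onto a component of $|D|$, it meets $W_K$. By \ref{main3} it therefore contains a null point.
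For each $X'$, Lemma \ref{lem:prop} applied to $(Y,\ol D+B)$ shows that if one closed point of $Z\cap X'_K$ is null, then all of them are.
As $Z$ is irreducible, every closed point of $Z$ is null.

Now fix $X'$. Choose $N_0\geq 1$ such that $E_0=N_0(\ol D+B)$ is a modulus for the restriction of $a$ to $X'\setminus D$.
Choose $N\geq 1$ such that $E=\ol D+NB$ satisfies $E\ge E_0$ at the generic points of $B$.
Then every chain on $Y_K$ along a generic point $y$ of $E_K$ is $E$-null.
For $y\in X'_K$ this follows from the previous paragraph and Lemma \ref{lem:prop}.
For $y\in B_K$ it follows from Corollary \ref{cor:van} applied to $(Y,E_0)$, since $V_y(E)\subset V_y(E_0)$.

By Proposition \ref{prop:emb}, $a$ vanishes on all embedded relations of $(Y,E)$, over all infinite $K$.
The singular locus of $Y$ lies in $|B|$, so $I_B^{N'}\subset J$ for some $N'$.
By Proposition \ref{prop:link}, the pair $(Y,\ol D+(N+N')B)$ is a modulus for $a$. Thus $a\in\tF(X',D_{|X'})$.
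Since this holds for every $X'$, \ref{F3} gives $a\in\tF(X,D)$.
\end{proof}

The following corollary was proved for $|D|$ smooth in \cite{Saito-purity}, and for reduced divisors with simple normal crossings in \cite{Saito-log}.
For $X$ projective and $|D|$ with simple normal crossings it is part of \cite[Theorem 6.8]{RS-ZNP}.

\begin{cor}\label{cor:purity}
Let $X$ be a smooth $k$-scheme, $D$ an effective Cartier divisor on $X$, and $a\in F(X\setminus D)$.
Then $a\in\tF(X,D)$ if and only if $a\in\tF(\Spec\sO^h_{X,\eta},D)$ for every generic point $\eta$ of $D$.
\end{cor}

\begin{proof}
The condition is necessary by \ref{F3}. Conversely, let $\ux$ be a maximal chain on $X_K$ along a point over $\eta$.
The ring $\sO^h_{X_K,\ux'}$ is an $\sO^h_{X,\eta}$-algebra, and the proof of Corollary \ref{cor:van} uses only the modulus of $a$ over this ring.
Hence condition \ref{main3} of Theorem \ref{thm:main} holds on each connected component of $X$.
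\end{proof}

\begin{thebibliography}{KSY22}

\bibitem[BK18]{BK1}
F.~Binda and A.~Krishna, \emph{Zero cycles with modulus and zero cycles on singular varieties}, Compos. Math. \textbf{154} (2018), 120--187.

\bibitem[BK22]{BK2}
F.~Binda and A.~Krishna, \emph{Suslin homology via cycles with modulus and applications}, arXiv:2202.06808.

\bibitem[BRS22]{BRS}
F.~Binda, K.~R\"ulling, and S.~Saito, \emph{On the cohomology of reciprocity sheaves}, Forum Math. Sigma \textbf{10} (2022).

\bibitem[Ful98]{Fulton}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[KSY16]{KSY1}
B.~Kahn, S.~Saito, and T.~Yamazaki, \emph{Reciprocity sheaves}, Compos. Math. \textbf{152} (2016), 1851--1898.

\bibitem[KSY22]{KSY2}
B.~Kahn, S.~Saito, and T.~Yamazaki, \emph{Reciprocity sheaves, II}, Homology Homotopy Appl. \textbf{24} (2022), 71--91.

\bibitem[KS86]{KS}
K.~Kato and S.~Saito, \emph{Global class field theory of arithmetic schemes}, Contemp. Math. \textbf{55}, Amer. Math. Soc., 1986, 255--331.

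\bibitem[Ker10]{Kerz}
M.~Kerz, \emph{Milnor $K$-theory of local rings with finite residue fields}, J. Algebraic Geom. \textbf{19} (2010), 173--191.

\bibitem[Kle67]{Kleiman}
S.~Kleiman, \emph{On the vanishing of $H^n(X,F)$ for an $n$-dimensional variety}, Proc. Amer. Math. Soc. \textbf{18} (1967), 940--944.

\bibitem[LW85]{LW}
M.~Levine and C.~Weibel, \emph{Zero cycles and complete intersections on singular varieties}, J. Reine Angew. Math. \textbf{359} (1985), 106--120.

\bibitem[RSa]{RS-Cyc}
K.~R\"ulling and S.~Saito, \emph{Cycle class maps for Chow groups of zero-cycles with modulus}, arXiv:2111.00214.

\bibitem[RSb]{RS-ZNP}
K.~R\"ulling and S.~Saito, \emph{Ramification theory of reciprocity sheaves, I, Zariski-Nagata purity}, J. Reine Angew. Math. \textbf{797} (2023); arXiv:2111.01459.

\bibitem[RSc]{RS-HLS}
K.~R\"ulling and S.~Saito, \emph{Ramification theory of reciprocity sheaves, II, Higher local symbols}, arXiv:2111.13373.

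\bibitem[RSd]{RS-AS}
K.~R\"ulling and S.~Saito, \emph{Ramification theory for reciprocity sheaves, III, Abbes-Saito formula}, arXiv:2204.10637.

\bibitem[RSY22]{RSY}
K.~R\"ulling, R.~Sugiyama, and T.~Yamazaki, \emph{Tensor structures in the theory of modulus presheaves with transfers}, Math. Z. \textbf{300} (2022); arXiv:1911.05291.

\bibitem[Sai20]{Saito-purity}
S.~Saito, \emph{Purity of reciprocity sheaves}, Adv. Math. \textbf{366} (2020), 107067.

\bibitem[Sai23]{Saito-log}
S.~Saito, \emph{Reciprocity sheaves and logarithmic motives}, Compos. Math. \textbf{159} (2023).

\bibitem[SV96]{SV}
A.~Suslin and V.~Voevodsky, \emph{Singular homology of abstract algebraic varieties}, Invent. Math. \textbf{123} (1996), 61--94.

\end{thebibliography}

\end{document}
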